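\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\spn}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{\bf Short proofs of the product theorems for\\
$r$-cross $t$-intersecting families of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families $\cF_1,\ldots,\cF_r$ of partitions of an $n$-set are $r$-cross
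$t$-intersecting if any $r$ partitions, one from each family, share at least $t$
blocks. For partitions with prescribed numbers of blocks, Wen and Lv found the
families with the largest product of sizes, both without further restriction and
among non-trivial families. We give short, self-contained proofs of their
Erd\H{o}s--Ko--Rado and Hilton--Milner type theorems, in the original ranges and
with the extremal families. The method attaches to each family a single set of
blocks, which maximizes a weighted count of the members containing it. This
choice replaces the analysis of covering numbers and minimum covers.
\end{abstract}

\section{Introduction}

We first fix notation. Let $[n]=\{1,\ldots,n\}$, and let $t$ be a positive
integer. For a family $\cF$ of sets, $\cup\cF$ is the union of its members,
$\cap\cF$ is their intersection, and $\cF_X=\{F\in\cF:X\subseteq F\}$.

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, for large $n$, a family of
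$k$-subsets of $[n]$ any two of which share $t$ elements has at most
$\binom{n-t}{k-t}$ members. Frankl \cite{Frankl} and Wilson \cite{Wilson} found
the exact range, $n\ge(t+1)(k-t+1)$. Hilton and Milner \cite{HM} began the study
of the largest such families without $t$ common elements.

Families $\cF_1,\ldots,\cF_r$ are \emph{$r$-cross $t$-intersecting} if
$|F_1\cap\cdots\cap F_r|\ge t$ for every choice of $F_i\in\cF_i$; the prefix is
dropped when $r=2$. They are \emph{non-trivial} if fewer than $t$ elements are
common to all members of all the families. Bounds for the product of the sizes
go back to Pyber \cite{Pyber}. See Borg \cite{Borg} for general set systems, and
Cao, Lu, Lv and Wang \cite{CLLW} for the non-trivial case.

Here the sets are partitions, regarded as sets of blocks. Write $\spn{[n]}{k}$
for the family of partitions of $[n]$ into $k$ non-empty blocks, called
\emph{$k$-partitions}, and $\spn nk$ for its size. The \emph{star} of a set $X$
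of blocks consists of all $k$-partitions containing $X$. Erd\H{o}s and
Sz\'ekely \cite{ES} proved an Erd\H{o}s--Ko--Rado theorem for $k$-partitions and
large $n$. Kupavskii \cite{Kup} proved it for $n\ge\max\{2k\log_2n,48\}$, and
Wen and Lv \cite{WL1} for $n\ge L(k,t)$, where
\[
L(k,t)=t+1+(k-t+1)\log_2\big((t+1)(k-t+1)\big).
\]
Our purpose is to give simpler proofs of the product theorems that Wen and Lv
then obtained in \cite{WL2}. The first is of Erd\H{o}s--Ko--Rado type.

\begin{theorem}[{\cite[Theorem 1.3]{WL2}}]\label{thm:ekr}
Let $r\ge2$, $k_1\ge\cdots\ge k_r\ge t+1$, $k_1\ge t+2$ and $n\ge L(k_1,t)$.
Any $r$-cross $t$-intersecting families $\cF_i\subseteq\spn{[n]}{k_i}$,
$i\in[r]$, satisfy
\[
\prod_{i=1}^r|\cF_i|\le\prod_{i=1}^r\spn{n-t}{k_i-t}.
\]
Equality holds exactly when the families are the stars of one and the same set
of $t$ singletons.
\end{theorem}

The non-trivial case involves two constructions. Put
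$I_m=\{\{1\},\ldots,\{m\}\}$ and let $k,\ell\ge t+2$.

\begin{construction}
Let
\begin{align*}
\cA(k,\ell)&=\Big\{F\in\spn{[n]}{k}:I_t\subseteq F,\
   F\cap(I_\ell\setminus I_t)\ne\emptyset\Big\},\\
\cB(\ell)&=\Big\{G\in\spn{[n]}{\ell}:I_t\subseteq G\Big\}\cup
 \Big\{\big(I_\ell\setminus\{\{i\}\}\big)\cup
 \big\{\{i\}\cup([n]\setminus[\ell])\big\}:i\in[t]\Big\}.
\end{align*}
Their sizes are
$\sum_{j\ge1}(-1)^{j-1}\binom{\ell-t}{j}\spn{n-t-j}{k-t-j}$ and
$\spn{n-t}{\ell-t}+t$.
\end{construction}

\begin{construction}
For a set $X$ of $t+1$ disjoint blocks, let
\[
\cC(k,X)=\Big\{F\in\spn{[n]}{k}:X\subseteq F\Big\},\qquad
\cD(\ell,X)=\Big\{G\in\spn{[n]}{\ell}:|G\cap X|\ge t\Big\}.
\]
We omit $X$ when $X=I_{t+1}$. Thus $|\cC(k)|=\spn{n-t-1}{k-t-1}$ and
$|\cD(\ell)|=(t+1)\spn{n-t}{\ell-t}-t\spn{n-t-1}{\ell-t-1}$.
\end{construction}

Two pairs of families are \emph{isomorphic} if a permutation of $[n]$ carries
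one to the other.

\begin{theorem}[{\cite[Theorem 1.4]{WL2}}]\label{thm:hm}
Let $k,\ell\ge t+2$, $(k,\ell)\ne(3,3)$ and $n\ge2L(\max\{k,\ell\},t)$. Among
non-trivial cross $t$-intersecting pairs $\cF\subseteq\spn{[n]}{k}$,
$\cG\subseteq\spn{[n]}{\ell}$, every pair with the largest product $|\cF||\cG|$
is isomorphic to one of
\[
(\cA(k,\ell),\cB(\ell)),\quad(\cB(k),\cA(\ell,k)),\quad
(\cC(k),\cD(\ell)),\quad(\cD(k),\cC(\ell)).
\]
\end{theorem}

The next statement selects among the four pairs. It is \cite[Theorem 1.5]{WL2}
without the assumption $n\ge t+1+(k-t)(\ell-t)$ made there in part (i).

\begin{theorem}\label{thm:which}
In Theorem \ref{thm:hm}, let $k\ge\ell$. Up to isomorphism, and up to exchanging
the two families when $k=\ell$, the unique optimal pair is
\begin{itemize}
\item[\rm(i)] $(\cA(k,\ell),\cB(\ell))$ if $\ell\ge2t+2$;
\item[\rm(ii)] $(\cC(k),\cD(\ell))$ if $\ell\le2t+1$ and
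$(k,\ell)\notin\{(2t+1,2t+1),(4,3)\}$.
\end{itemize}
\end{theorem}

With three or more families, only the second construction is optimal.

\begin{theorem}[{\cite[Theorem 1.6]{WL2}}]\label{thm:r}
Let $r\ge3$, $k_1\ge\cdots\ge k_r\ge t+2$ and $n\ge5-k_1+2k_1\log_2k_1$. Any
non-trivial $r$-cross $t$-intersecting families $\cF_i\subseteq\spn{[n]}{k_i}$,
$i\in[r]$, satisfy
\[
\prod_{i=1}^r|\cF_i|\le|\cD(k_r)|\prod_{i=1}^{r-1}|\cC(k_i)|.
\]
In the case of equality, there are an index $a$ with $k_a=k_r$ and a set $X$ of
$t+1$ singletons such that $\cF_a=\cD(k_a,X)$ and $\cF_i=\cC(k_i,X)$ for
$i\ne a$.
\end{theorem}

The proofs in \cite{WL2} bound each family in terms of $t$-covering numbers by
an iterated branching argument, pass to maximal families, and examine their
collections of minimum covers. A later paper \cite{WL3} proves a product theorem
for general spread families by a peeling procedure, under a different numerical
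hypothesis (see Remark \ref{rem}). We instead choose, once for each family
$\cF$, a set $X$ maximizing $R^{|X|}|\cF_X|$ for a suitable $R$. This one set
bounds the size of $\cF$, is a $t$-cover of the other family, and contains
$\cap\cF$. The first two properties give the bound in Theorem \ref{thm:ekr}. The
third aligns the covers of the two families, which yields the extremal
structures.

Several ingredients come from earlier work. An extremal choice of this kind is
the usual way to find a spread link \cite{ALWZ,KZ}, and the fact that a set with
a spread link is a $t$-cover is used in the peeling argument of \cite{Kup}. The
Stirling number inequality \eqref{eq:kup} is also from \cite{Kup}. Multiplying
two cover bounds so that their binomial factors change places, reducing $r$
families to pairs, and the first case division in Section \ref{sec:r} are taken
from \cite{WL2}; see also \cite{CLLW} for the $t$-cover method. Everything we
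use is proved below.

Section \ref{sec:ekr} contains the whole proof of Theorem \ref{thm:ekr}. Section
\ref{sec:hm} treats Theorems \ref{thm:hm} and \ref{thm:which}, and Section
\ref{sec:r} treats Theorem \ref{thm:r}. Section \ref{sec:est} compares the sizes
of the constructions.

\section{Erd\H{o}s--Ko--Rado type theorem}\label{sec:ekr}

From now on, $K\ge t+2$ is the largest number of blocks in the theorem being
proved, and
\[
R=K-t+1\ge3,\qquad q=(t+1)R\ge6,\qquad N=n-t-1.
\]
We always have $n\ge L(K,t)$, which says that $2^N\ge q^R$. We often use
$\binom mt=\prod_{i=1}^{m-t}\frac{t+i}{i}\le(t+1)^{m-t}$.

Put $w_k(j)=\spn{n-j}{k-j}$ for $j<k$, and $w_k(k)=1$. Then any $j\le k$ blocks
lie in at most $w_k(j)$ of the $k$-partitions. The recurrence
$\spn{m+1}{j}=\spn m{j-1}+j\spn mj$ shows that
\begin{equation}\label{eq:double}
\spn{m+1}{j}\ge2\spn mj\qquad(j\ge2).
\end{equation}
So for a set $X$ of $j\le k-2$ disjoint blocks and $\cF\subseteq\spn{[n]}k$,
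\begin{equation}\label{eq:star}
|\cF_X|\le\spn{n-|\cup X|}{k-j}\le2^{\,j-|\cup X|}\,w_k(j).
\end{equation}
In particular, a block of $X$ that is not a singleton costs a factor of at least
two.

\begin{lemma}\label{lem:growth}
Let $c\in\{1,2\}$, $n\ge cL(K,t)$ and $k\le K$. If $t\le i\le k-2$ and
$i<j\le k$, then
\[
w_k(i)>q^{c(j-i)}w_k(j).
\]
\end{lemma}

\begin{proof}
Take a $(p+1)$-partition of $[m+1]$ and mark a block $C$ that does not contain
$m+1$. Merge $C$ with the block of $m+1$ and delete $m+1$. The result is a
$p$-partition of $[m]$ with a marked non-empty subset of one block, and this
correspondence is a bijection. Together with the AM--GM inequality, it gives
\begin{equation}\label{eq:kup}
p\spn{m+1}{p+1}=\sum_{P\in\spn{[m]}{p}}\ \sum_{B\in P}\big(2^{|B|}-1\big)
\ge p\big(2^{m/p}-1\big)\spn mp.
\end{equation}
Put $Q=q^c$, so that $2^N\ge Q^R$ and $Q\ge2R$. For $m=n-i-1$ and $p=k-i-1$ we
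have $m/p\ge N/(R-2)$. Hence
\[
\frac{w_k(i)}{w_k(i+1)}\ge Q^{1+2/(R-2)}-1>Q\Big(1+\frac2R\Big)-1>Q.
\]
This proves the lemma for $j<k$. The case $j=k$ follows from it and
\[
w_k(k-2)=2^{n-k+1}-1\ge2^{N-(R-3)}-1\ge Q^3-1>Q^2w_k(k).\qedhere
\]
\end{proof}

A \emph{$t$-cover} of $\cF$ is a set of blocks that shares at least $t$ blocks
with each member of $\cF$. Let $\cF\subseteq\spn{[n]}k$ be non-empty, with
$k\ge t$. Among the sets $X$ of at least $t$ blocks that maximize
\[
R^{|X|}\,|\cF_X|,
\]
choose a largest one and call it the \emph{core} of $\cF$. The maximum is
positive, so the core is contained in a member of $\cF$.

\begin{lemma}\label{lem:core}
The core $X$ of $\cF$ has the following properties.
\begin{itemize}
\item[\rm(i)] $\cap\cF\subseteq X$.
\item[\rm(ii)] If $G$ is a $t$-cover of $\cF$ and $|G|\le K$, then
$|G\cap X|\ge t$.
\item[\rm(iii)] If $Y$ is a $t$-cover of $\cF$, then
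$|\cF|\le(t+1)^{|Y|-t}R^{|X|-t}|\cF_X|$.
\end{itemize}
\end{lemma}

\begin{proof}
By the choice of $X$, every block $B\notin X$ satisfies
$|\cF_{X\cup\{B\}}|<|\cF_X|/R$. This gives (i). If (ii) fails, choose $Z$ with
$G\cap X\subseteq Z\subseteq G$ and $|Z|=t-1$. Every member of $\cF_X$ contains
a block of $G\setminus Z$. There are at most $R$ such blocks and none lies in
$X$, so $|\cF_X|<|\cF_X|$, which is absurd. For (iii), every member of $\cF$
contains one of the $\binom{|Y|}t$ $t$-subsets $T$ of $Y$, and
$R^t|\cF_T|\le R^{|X|}|\cF_X|$.
\end{proof}

Now let $\cF\subseteq\spn{[n]}k$ and $\cG\subseteq\spn{[n]}\ell$ be non-empty
and cross $t$-intersecting, with $k,\ell\le K$, and let $X$ and $Y$ be their
cores. By (ii), $X$ is a $t$-cover of $\cG$ and $Y$ is a $t$-cover of $\cF$.
Applying (iii) to both families and multiplying gives our main inequality:
\begin{equation}\label{eq:main}
|\cF||\cG|\le q^{|X|-t}|\cF_X|\cdot q^{|Y|-t}|\cG_Y|.
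\end{equation}

Lemma \ref{lem:growth} says nothing about $(t+1)$-partitions, so we treat them
directly.

\begin{proposition}\label{prop:small}
Let $t+2\le k\le K$, and let $\cF\subseteq\spn{[n]}k$ and
$\cG\subseteq\spn{[n]}{t+1}$ be non-empty and cross $t$-intersecting. Then
$|\cF||\cG|\le w_k(t)$, with equality only for the stars of a common set of $t$
singletons.
\end{proposition}

\begin{proof}
For any $G\in\cG$, each $F\in\cF$ arises from $G$ by splitting one block into
$k-t\ge2$ parts.

Suppose that $\cG=\{G\}$, and let the block sizes of $G$ be $1+m_0,\ldots,1+m_t$.
Then $\sum m_i=N\ge3$. Since $2^{m-N}<m/N$ for $1\le m<N$, \eqref{eq:double}
gives
\[
|\cF|\le\sum_i\spn{1+m_i}{k-t}\le\sum_{i:\,m_i>0}2^{m_i-N}w_k(t)\le w_k(t).
\]
Equality requires some $m_i=N$. Then $G$ has $t$ singletons, and $\cF$ and $\cG$
are their stars.

Suppose that $|\cG|\ge2$. Given $G\in\cG$, take another $G'\in\cG$. They have
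equally many blocks, so some $B\in G$ is contained in no block of $G'$. Every
$F\in\cF$ refines $G'$, so $B\notin F$ and $G\setminus\{B\}\subseteq F$. Thus
each $G\in\cG$ is determined by a $t$-subset of $\cap\cF$. With $m=|\cap\cF|$ we
get $2\le|\cG|\le\binom mt$. Hence $m>t$, and
$|\cF||\cG|\le(t+1)^{m-t}w_k(m)<w_k(t)$ by Lemma \ref{lem:growth}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ekr}]
We may assume that the families are non-empty, so any two of them,
$\cF\subseteq\spn{[n]}k$ and $\cG\subseteq\spn{[n]}\ell$ with $k\ge\ell$, are
cross $t$-intersecting. We claim that $|\cF||\cG|\le w_k(t)w_\ell(t)$, and that
for $k\ge t+2$ equality forces them to be the stars of a common set of $t$
singletons.

If $k=\ell=t+1$, the product is $1$, because $t$ blocks determine a
$(t+1)$-partition. If $k>\ell=t+1$, Proposition \ref{prop:small} applies. If
$\ell\ge t+2$, let $X$ and $Y$ be the cores. By Lemma \ref{lem:growth} and
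\eqref{eq:star},
\[
q^{|X|-t}|\cF_X|\le w_k(t),
\]
with equality only if $X$ consists of $t$ singletons and $\cF_X$ is its whole
star. The same holds for $Y$ and $\cG$, so \eqref{eq:main} gives the bound. In
the case of equality, $X$ and $Y$ are $t$-covers of size $t$. Hence
$Y\subseteq\cap\cF\subseteq X\subseteq\cap\cG$, and both families are stars of
$X=Y$. This proves the claim.

Multiplying the claim over all pairs gives the $(r-1)$th power of the required
inequality. If equality holds, then for each $j>1$ the families $\cF_1$ and
$\cF_j$ are the stars of a set $X_j$ of $t$ singletons. As
$|\cF_1|=w_{k_1}(t)>w_{k_1}(t+1)$, every $X_j$ equals $\cap\cF_1$. Conversely,
such stars attain the bound.
\end{proof}

\begin{remark}\label{rem}
Lemma \ref{lem:core} and \eqref{eq:main} hold for arbitrary families of sets of
size between $t$ and $K$. Following \cite{Kup}, call a family weakly
$(\sigma,t)$-spread if its maximum $(t+j)$-degree is at most $\sigma^{-j}$ times
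its maximum $t$-degree for all $j\ge0$. By \eqref{eq:main}, cross
$t$-intersecting subfamilies of two such families have product of sizes at most
the product of the two maximum $t$-degrees, provided that
$\sigma\ge(t+1)(K-t+1)$. The corresponding condition in \cite[Theorem 1.3]{WL3}
is $\sigma\ge2\mathrm e\max\{(t+2)^2,K^2/(K-t)\}$. Neither condition implies the
other.
\end{remark}

\section{Non-trivial cross $t$-intersecting families}\label{sec:hm}

Let $t+2\le k,\ell\le K$, and write
\[
d=k-t,\qquad e=\ell-t,\qquad a_j=w_k(t+j),\qquad b_j=w_\ell(t+j).
\]
Note that $d,e<R\le q/2$. Since $b_0>qb_1\ge6b_1$,
\begin{equation}\label{eq:D}
|\cD(\ell)|=b_0+t(b_0-b_1)>(1+5t/6)\,b_0.
\end{equation}
The four pairs in Theorem \ref{thm:hm} are clearly cross $t$-intersecting. They
are non-trivial because $\cB(\ell)$ and $\cD(\ell)$ have more than $b_0$ members,
and likewise with $k$ in place of $\ell$.

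The following lemma needs only $n\ge L(K,t)$, and is used again in Section
\ref{sec:r}.

\begin{lemma}\label{lem:single}
If $Z\in\spn{[n]}{t+2}$ is a $t$-cover of $\cG\subseteq\spn{[n]}\ell$, then
$|\cG|\le|\cD(\ell)|$. Equality forces $Z$ to contain a set $X$ of $t+1$
singletons, with $\cG=\cD(\ell,X)$.
\end{lemma}

\begin{proof}
Suppose that $Z$ contains a set $X$ of $t+1$ singletons. A member of $\cG$
outside $\cD(\ell,X)$ would contain the last block of $Z$ and exactly $t-1$
blocks of $X$. Only two points would remain for its other $e\ge2$ blocks, so it
would contain all of $X$. Hence $\cG\subseteq\cD(\ell,X)$.

Otherwise, let $B_0$ be a largest block of $Z$ and let $B_1$ be another block
with $|B_1|\ge2$. We sum \eqref{eq:star} over the $t$-subsets $T$ of $Z$. Of the
$t+1$ sets $T$ avoiding $B_0$, all but one contain $B_1$, so together they
contribute at most $(1+t/2)b_0$. Now let $B_0\in T$. The numbers $|B|-1$,
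$B\in Z$, sum to $N-1$, and $T$ omits only two blocks, neither larger than
$B_0$. So $|\cup T|-t\ge(N-1)/3$. As $2^N\ge q^3$, these sets contribute at most
$\binom{t+1}2\,2^{1/3}b_0/q<tb_0/4$. Thus $|\cG|<(1+3t/4)b_0<|\cD(\ell)|$.
\end{proof}

For the rest of this section $n\ge2L(K,t)$, so Lemma \ref{lem:growth} holds with
$c=2$. If $k\ge t+3$, then $a_1>q^2a_2$, and inclusion--exclusion gives
\begin{equation}\label{eq:A}
|\cA(k,\ell)|\ge ea_1-\binom e2a_2>\Big(1-\frac{e}{2q^2}\Big)ea_1
>\Big(e-\frac18\Big)a_1.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:hm}]
Let $(\cF,\cG)$ be optimal and put $P=|\cF||\cG|$. Comparison with the four
constructions shows that
\begin{equation}\label{eq:P}
P\ge a_1|\cD(\ell)|>(1+5t/6)a_1b_0,\qquad P>a_0b_1,\qquad
P\ge|\cA(k,\ell)|(b_0+t).
\end{equation}
Let the cores $X$ of $\cF$ and $Y$ of $\cG$ have sizes $t+x$ and $t+y$. By
\eqref{eq:main}, $P\le q^xa_x\cdot q^yb_y$.

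Suppose that $x,y\ge1$ and, by symmetry, that $k\ge\ell$. The factor $q^xa_x$ is
at most $qa_1$ if $k\ge t+3$, and at most $q^2=q^2a_1$ if $k=t+2$. The same goes
for $q^yb_y$. So $P\le q^2a_1b_1<a_1b_0$ if $\ell\ge t+3$, and
$P\le q^4a_1=q^4a_1b_2<a_1b_0$ if $\ell=t+2$. Both contradict \eqref{eq:P}.

We may therefore assume that $y=0$, with no assumption on the order of $k$ and
$\ell$. Then $Y\subseteq\cap\cF\subseteq X$. By non-triviality,
$\cG'=\cG\setminus\cG_Y$ is non-empty, and $x\ge1$ because $X$ is a $t$-cover of
$\cG$. For $G\in\cG'$, let $G^*$ be the set of blocks of $G$ disjoint from
$\cup Y$. We record two facts.
\begin{itemize}
\item Every $F\in\cF$ contains a block of $G^*$, since $F$ shares with $G$ a
block outside $Y$.
\item If $|G\cap Y|=t-1$, then $|G^*|\le e$, since a further block of $G$ meets
the missing block of $Y$.
\end{itemize}

\noindent{\bf Case 1.} $k\ge t+3$.

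If $x\ge2$, then $P\le q^xa_xb_0<a_1b_0$. So $X=Y\cup\{B\}$ for a block $B$, and
each $G\in\cG'$ contains $B$ and exactly $t-1$ blocks of $Y$.

Suppose that $B\in\cap\cF$. Then $\cF\subseteq\cC(k,X)$ and
$\cG\subseteq\cD(\ell,X)$. If a block of $X$ is not a singleton, then
$P\le\frac12a_1(t+1)b_0$ by \eqref{eq:star}, contrary to \eqref{eq:P}. So $X$
consists of singletons, and optimality gives
$(\cF,\cG)\cong(\cC(k),\cD(\ell))$.

Suppose instead that some $F\in\cF$ omits $B$. Each $G\in\cG'$ then also
contains one of the $d$ blocks of $F\setminus Y$. Hence
$|\cG'|\le tdb_1<b_0/q$, and $|\cG|<(1+1/q)b_0$. If $|G_1^*\cap G_2^*|<e$ for
some $G_1,G_2\in\cG'$, possibly equal, then every member of $\cF$ contains
either a block of $G_1^*\cap G_2^*$, or two distinct blocks, one from each
$G_i^*$. This gives
\[
|\cF|\le(e-1)a_1+e^2a_2<\Big(e-\frac34\Big)a_1,\qquad\text{so}\qquad
P<\Big(e-\frac14\Big)a_1b_0,
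\]
contrary to \eqref{eq:A} and \eqref{eq:P}. Thus all the sets $G^*$ equal one set
$M$ of $e$ blocks.

Each $G\in\cG'$ now consists of $M$, of $t-1$ blocks of $Y$, and of one block
formed by the remaining points. So $|\cG|\le b_0+t$. Also $\cF$ is covered by the
$e$ stars of the sets $Y\cup\{C\}$, $C\in M$. If a block of $Y\cup M$ is not a
singleton, then $|\cF|\le(e-\frac12)a_1$ by \eqref{eq:star}, again contrary to
\eqref{eq:A} and \eqref{eq:P}. Hence, after relabelling,
$\cF\subseteq\cA(k,\ell)$ and $\cG\subseteq\cB(\ell)$. Both inclusions are
equalities by optimality.

\medskip
\noindent{\bf Case 2.} $k=t+2$.

Here $a_1=1$. If $|\cF|=1$, then Lemma \ref{lem:single} and \eqref{eq:P} give
$(\cF,\cG)\cong(\cC(k),\cD(\ell))$.

Otherwise take distinct members $Y\cup\{C_1,C_1'\}$ and $Y\cup\{C_2,C_2'\}$ of
$\cF$. The blocks $C_1,C_1',C_2,C_2'$ are distinct. Fix $G_0\in\cG'$ and choose
the labels so that $C_1,C_2\in G_0$. Then $C_1$ and $C_2$ are disjoint and not
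complementary in $[n]\setminus\cup Y$. So the pairs $(C_1,C_2')$, $(C_1',C_2)$
and $(C_1',C_2')$ all overlap. It follows that every $G\in\cG'$ contains $C_1$
and $C_2$ but not $C_1'$, and therefore contains exactly $t-1$ blocks of $Y$.
This gives $|\cG'|\le tb_1$. A member of $\cF$ is determined by any one of its
blocks outside $Y$, so $|\cF|\le|G_0^*|\le e$. Thus
\[
P\le e(b_0+tb_1).
\]
If $e=2$, then $b_1=1$, and $t\ge2$ because $(k,\ell)\ne(3,3)$. As $b_0>6$, we
get $P\le2b_0+2t<(1+5t/6)b_0$. If $e\ge3$, use the identity in \eqref{eq:kup}
with $m=N$ and $p=e-1\ge2$. Each inner sum is at most
$\max_{0<i<N}(2^i+2^{N-i}-2)=2^{N-1}$, so $(e-1)b_0\le2^{N-1}b_1$. Since
$a_0=2^N-1>q^4$, we get $P\le(\frac34\,2^N+q)b_1<a_0b_1$. Both conclusions
contradict \eqref{eq:P}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:which}]
Theorem \ref{thm:hm} leaves four products to compare, and this is done in Lemma
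\ref{lem:compare}.
\end{proof}

\section{Non-trivial $r$-cross $t$-intersecting families}\label{sec:r}

Assume the hypotheses of Theorem \ref{thm:r}, with $K=k_1$. Then $n\ge L(K,s)$
whenever $1\le s\le K-2$. Indeed, with $\lambda=\log_2((K+2)^2/4)>1$, the AM--GM
inequality gives
\[
L(K,s)\le s+1+(K-s+1)\lambda\le2+K\lambda
\le2-2K+2K\log_2K+\frac4{\ln2}\le n.
\]

\begin{lemma}\label{lem:s}
Let $a\in[r]$ and $s\ge t$. If non-empty families
$\cH_i\subseteq\spn{[n]}{k_i}$, $i\ne a$, are $(r-1)$-cross $s$-intersecting,
then $\prod_{i\ne a}|\cH_i|\le\prod_{i\ne a}w_{k_i}(s)$.
\end{lemma}

\begin{proof}
If $\min_{i\ne a}k_i=s$ or $\max_{i\ne a}k_i\le s+1$, all the families consist of
the same single partition. Otherwise apply Theorem \ref{thm:ekr} with $s$ in
place of $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:r}]
We may assume that the families are non-empty. Put $u_i=w_{k_i}(t+1)$,
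$\rho_i=w_{k_i}(t)/u_i>6$ and $U=\prod_{i=1}^ru_i$. By \eqref{eq:D},
\[
\Phi_a:=|\cD(k_a)|\prod_{i\ne a}u_i=\big((t+1)\rho_a-t\big)U>(1+5t/6)\rho_aU.
\]
Lemma \ref{lem:mono} shows that $\Phi_a\le\Phi_r$, with equality only if
$k_a=k_r$. So it suffices to find $a$ such that $P:=\prod_i|\cF_i|\le\Phi_a$,
with equality only for the stated structure. For each $a$, let $Z_a$ be a
smallest set of the form $\bigcap_{i\ne a}F_i$ with $F_i\in\cF_i$. It is a
$t$-cover of $\cF_a$.

\medskip
\noindent{\bf Case 1.} $s:=|Z_a|\ge t+1$ for some $a$.

Lemma \ref{lem:s} gives
$\prod_{i\ne a}|\cF_i|\le\prod_{i\ne a}w_{k_i}(s)\le U/u_a$. Suppose that
$s\ge t+2$ and $k_b\ge t+3$ for some $b\ne a$. Then
$w_{k_b}(s)<q^{t+1-s}u_b$, while $|\cF_a|\le(t+1)^{s-t}\rho_au_a$. Hence
\[
P\le(t+1)R^{t+1-s}\rho_aU\le\tfrac13(t+1)\rho_aU<\Phi_a.
\]

Otherwise $s=t+1$, or $k_i=t+2$ for all $i\ne a$. In either event $Z_a$ is
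contained in a $(t+2)$-partition $Z$ of $[n]$. Lemma \ref{lem:single} gives
$|\cF_a|\le|\cD(k_a)|$, and so $P\le\Phi_a$. If equality holds, then $Z$ has a
set $X$ of exactly $t+1$ singletons and $\cF_a=\cD(k_a,X)$. If $k_i=t+2$ for all
$i\ne a$, each of the other families is $\{Z\}=\cC(t+2,X)$. If not, Theorem
\ref{thm:ekr} with $t+1$ in place of $t$ shows that they are the stars of a
common set of $t+1$ singletons. That set lies in $Z_a\subseteq Z$, so it is $X$.

\medskip
\noindent{\bf Case 2.} $|Z_i|=t$ for all $i$.

Now $Z_i\subseteq\cap\cF_i$ for all $i$. If each $\cap\cF_i$ has more than $t$
blocks, then $P\le U<\Phi_r$. So assume that $\cap\cF_a=Z_a$ for some $a$.

Let $T$ be a set of $t$ blocks with $T\not\subseteq\cap\cF_b$. No intersection
$\bigcap_{i\ne b}F_i$ equals $T$, because each is a $t$-cover of $\cF_b$. So the
families $(\cF_i)_T$, $i\ne b$, are $(r-1)$-cross $(t+1)$-intersecting, and Lemma
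\ref{lem:s} yields
\begin{equation}\label{eq:link}
\prod_{i\ne b}|(\cF_i)_T|\le U/u_b.
\end{equation}
Let $X$ be the core of $\cF_a$. By Lemma \ref{lem:core}(ii), every intersection
$\bigcap_{i\ne a}F_i$ contains a $t$-subset of $X$. Therefore
\[
P\le\sum_{T\subseteq X,\ |T|=t}|\cF_a|\prod_{i\ne a}|(\cF_i)_T|.
\]
For $T\ne Z_a$ we use \eqref{eq:link} with $b=a$. By Lemma \ref{lem:core}(iii)
with $Y=Z_a$, and Lemma \ref{lem:growth}, these terms sum to at most
\[
\binom{|X|}t|\cF_a|\frac U{u_a}\le q^{|X|-t}w_{k_a}(|X|)\frac U{u_a}\le\rho_aU.
\]
For $T=Z_a$ the term is $\prod_{i=1}^r|(\cF_i)_T|$. Non-triviality provides $b$
with $T\not\subseteq\cap\cF_b$. The members of $(\cF_b)_T$ contain the set
$T\cup Z_b$ of at least $t+1$ blocks, so there are at most $u_b$ of them. By
\eqref{eq:link}, this term is at most $U$. Altogether
$P\le(\rho_a+1)U<\Phi_a$.
\end{proof}

\section{Technical estimates}\label{sec:est}

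Theorems \ref{thm:ekr} and \ref{thm:hm} do not depend on this section. Put
$\rho(m,j)=\spn{m+1}j\big/\spn m{j-1}$, so that
$w_k(t)/w_k(t+1)=\rho(N,k-t)$. Let $c_m(j)=j!\spn mj$ be the number of
surjections from $[m]$ to $[j]$. The first lemma is a form of the classical
log-concavity of Stirling numbers; compare \cite{Lieb}.

\begin{lemma}\label{lem:mono}
The ratio $\rho(m,j)$ is strictly decreasing in $j$ for $2\le j\le m$.
\end{lemma}

\begin{proof}
The recurrence gives $\rho(m,j)=1+c_m(j)/c_m(j-1)$, so we need
$c_m(1),\ldots,c_m(m)$ to be strictly log-concave. This follows by induction
from $c_{m+1}(j)=j\big(c_m(j)+c_m(j-1)\big)$. Adding adjacent terms preserves
log-concavity, and multiplying by $j$ makes it strict.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $k\ge\ell\ge t+2$ and $n\ge2L(k,t)$. Write
$\alpha(k,\ell)=|\cA(k,\ell)||\cB(\ell)|$ and
$\gamma(k,\ell)=|\cC(k)||\cD(\ell)|$.
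\begin{itemize}
\item[\rm(i)] If $k>\ell$, then $\alpha(k,\ell)>\alpha(\ell,k)$ and
$\gamma(k,\ell)>\gamma(\ell,k)$.
\item[\rm(ii)] If $\ell\ge2t+2$, then $\alpha(k,\ell)>\gamma(k,\ell)$.
\item[\rm(iii)] If $\ell\le2t+1$ and $(k,\ell)\notin\{(2t+1,2t+1),(4,3)\}$, then
$\alpha(k,\ell)<\gamma(k,\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the notation of Section \ref{sec:hm} with $K=k$, and put $\theta=1-1/(2q)$.
We have $N-1\ge2(d+1)\log_2q$. For $m\ge N-1$ and $1\le j\le d$, the proportion
of maps $[m]\to[j]$ that are not onto is at most
$j\exp(-m/j)\le d/q^2<1-\theta$. Since
$\rho(m,j)=c_{m+1}(j)/(j\,c_m(j-1))$, it follows that
\begin{equation}\label{eq:rho}
\theta\Big(\frac j{j-1}\Big)^m\le\rho(m,j)\le
\theta^{-1}\Big(\frac j{j-1}\Big)^m\qquad(m\ge N-1,\ 2\le j\le d).
\end{equation}

(i) By Lemma \ref{lem:mono},
$\gamma(k,\ell)-\gamma(\ell,k)=(t+1)(a_1b_0-a_0b_1)>0$. Next, \eqref{eq:A} gives
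$\alpha(k,\ell)>\theta ea_1b_0$, while
$\alpha(\ell,k)\le db_1(a_0+t)<da_0b_1/\theta$ because $a_0>q^4$. Using
\eqref{eq:rho}, Bernoulli's inequality and $N\ge2d$, we obtain
\[
\frac{\alpha(k,\ell)}{\alpha(\ell,k)}
>\theta^4\,\frac ed\Big(1+\frac{d-e}{d(e-1)}\Big)^N
\ge\theta^4\,\frac{e+2(d-e)}d\ge\Big(1-\frac2q\Big)\frac{d+1}d\ge1.
\]

(ii) Here $e\ge t+2$, so \eqref{eq:A} gives
$\alpha(k,\ell)>(t+1)a_1b_0>\gamma(k,\ell)$.

(iii) If $e\le t$, then $\alpha(k,\ell)\le ta_1(b_0+t)<\gamma(k,\ell)$, because
$b_0>q^2b_1>t^2+tb_1$. There remains $e=t+1<d$. The family $\cA(k,\ell)$ is a
union of $t+1$ stars of size $a_1$, any two of which share $a_2$ members. So
$|\cA(k,\ell)|\le(t+1)a_1-ta_2$, and
\[
\gamma(k,\ell)-\alpha(k,\ell)>t\big(a_2b_0-a_1(b_1+t+1)\big).
\]
It therefore suffices to show that
\[
\Lambda:=\frac{a_2b_0}{a_1b_1}=\frac{\rho(N,t+1)}{\rho(N-1,d-1)}
\ge1+\frac{t+1}{b_1}.
\]
If $t\ge2$, then \eqref{eq:rho} and $d-1\ge t+1$ give
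$\Lambda\ge\theta^2(1+1/t)\ge1+2/(3t)$. This is enough, since $\ell\ge t+3$ and
so $b_1>q^2$. If $t=1$, then $b_1=1$ and $d\ge4$, and \eqref{eq:rho} gives
$\Lambda\ge2\theta^2(4/3)^{N-1}>3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for
the sunflower lemma, Ann. of Math. 194 (2021), 795--815.

\bibitem{Borg} P. Borg, The maximum product of sizes of cross-intersecting
families, arXiv:1605.08752.

\bibitem{CLLW} M. Cao, M. Lu, B. Lv and K. Wang, Some intersection theorems for
finite sets, arXiv:2205.10789.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems
of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{ES} P.L. Erd\H{o}s and L.A. Sz\'ekely, Erd\H{o}s--Ko--Rado theorems of
higher order, in: Numbers, Information and Complexity, Kluwer, 2000, 117--124.

\bibitem{Frankl} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$,
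in: Combinatorics (Keszthely, 1976), Vol. I, North-Holland, 1978, 365--375.

\bibitem{HM} A.J.W. Hilton and E.C. Milner, Some intersection theorems for
systems of finite sets, Quart. J. Math. Oxford Ser. (2) 18 (1967), 369--384.

\bibitem{Kup} A. Kupavskii, Erd\H{o}s--Ko--Rado type results for partitions via
spread approximations, arXiv:2309.00097.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden
intersections problems, Adv. Math. 445 (2024), 109653.

\bibitem{Lieb} E.H. Lieb, Concavity properties and a generating function for
Stirling numbers, J. Combin. Theory 5 (1968), 203--206.

\bibitem{Pyber} L. Pyber, A new generalization of the Erd\H{o}s--Ko--Rado
theorem, J. Combin. Theory Ser. A 43 (1986), 85--90.

\bibitem{WL1} J. Wen and B. Lv, Erd\H{o}s--Ko--Rado theorem and Hilton--Milner
type theorem for $k$-partitions, arXiv:2510.20251.

\bibitem{WL2} J. Wen and B. Lv, On $r$-cross $t$-intersecting families of
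partitions, arXiv:2602.19464.

\bibitem{WL3} J. Wen and B. Lv, A unified approach to cross-intersection problems
with applications to Hilton--Milner type theorems and stability,
arXiv:2607.03315.

\bibitem{Wilson} R.M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem,
Combinatorica 4 (1984), 247--257.

\end{thebibliography}
\end{document}
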